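\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newcommand{\D}{\mathsf D}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\It}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\numberwithin{equation}{section}

\title{Zero-sum incidence identities in rank three\\without enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pop, Rad and \c{T}urca\c{s} showed that, for $m\in\{2,3,4\}$, any $m(t+3)-2$ terms over $C_m^3$ satisfy an integral incidence identity of degree $t$. They deduced that
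\[
\D(C_{mp^a}\oplus C_{mp^b}\oplus C_{mp^c})=m(p^a+p^b+p^c)-2
\]
for primes $p\nmid m$. Their proof for $m=3,4$ rests on a computer enumeration of more than a hundred thousand cases. We give a short proof by hand of the same results, including integrality and sharpness. We read an identity as a polynomial that vanishes to high order at $(1,\dots,1)$, and build such polynomials from the homogeneous parts of a few explicit products. In particular, the values $\D(C_{15}^3)=43$ and $\D(C_{20}^3)=58$ require no machine computation.
\end{abstract}

\section{Introduction}

The \emph{Davenport constant} $\D(G)$ of a finite abelian group $G$ is the smallest length that forces a sequence over $G$ to contain a nonempty subsequence of sum zero. Repeating the $i$th basis element $n_i-1$ times shows that
\begin{equation}\label{eq:lower}
\D(C_{n_1}\oplus\cdots\oplus C_{n_r})\ge1+\sum_{i=1}^r(n_i-1).
\end{equation}
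When $n_1\mid\cdots\mid n_r$, this bound is exact for $p$-groups and for $r\le2$ \cite{OlsonI,OlsonII}, and it is conjectured to be exact for $r=3$. Pop, Rad and \c{T}urca\c{s} \cite{PRT} recently confirmed the conjecture for new infinite families, with the help of a computer. Theorems A and B and Corollary C below are theirs. Our purpose is to give them a short, self-contained proof.

\paragraph{Incidence identities.}
Let $U=(u_1,\dots,u_N)$ be a sequence over $G$, and put $\sigma(E)=\sum_{j\in E}u_j$ for $E\subseteq[N]$. A \emph{zero set} is a nonempty $E$ with $\sigma(E)=0$. Following \cite{PRT}, an \emph{$\It_t$-identity} over a commutative ring $R$ assigns a coefficient $c_E\in R$ to each zero set in such a way that
\begin{equation}\label{eq:moments}
\sum_Ec_E=1,\qquad\sum_{E\supseteq J}c_E=0\quad(1\le|J|\le t).
\end{equation}
It is \emph{integral} if $R=\Z$, and it can then be reduced to any ring. Such identities bound Davenport constants as follows.

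\begin{theoremA}[Transfer principle]
Fix a finite abelian group $Q$ and a prime $p$. Suppose that, for each $t\ge0$, all sequences of length $L(t)$ over $Q$ have an $\It_t$-identity over $\F_p$. Then every finite abelian $p$-group $H$ satisfies
\[
\D(Q\oplus H)\le L(\D(H)-1).
\]
Integral identities give this bound for all primes at once.
\end{theoremA}

\paragraph{The quotient hierarchy.}
A \emph{separator} for $U$ over a field $K$ is a polynomial that takes the value $1$ at the origin and vanishes at the incidence vector of each zero set. Let $\kappa_t(G;K)$ be the smallest length at which no sequence over $G$ has a separator of degree at most $t$. The main theorem is the following.

\begin{theoremB}
For $m\in\{2,3,4\}$ and $t\ge0$, all sequences of length $m(t+3)-2$ over $C_m^3$ have an integral $\It_t$-identity. Hence $\kappa_t(C_m^3;K)\le m(t+3)-2$ over any field $K$, and equality holds if $m\ne0$ in $K$.
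\end{theoremB}

\begin{corollaryC}
For $m\in\{2,3,4\}$, a prime $p\nmid m$ and integers $0\le a\le b\le c$,
\[
\D(C_{mp^a}\oplus C_{mp^b}\oplus C_{mp^c})=m(p^a+p^b+p^c)-2.
\]
\end{corollaryC}

\paragraph{Earlier work and our contribution.}
Van Emde Boas and Kruyswijk treated the case $m=2$ of Corollary C and the case $m=3$, $p=2$ \cite{vEB,vEBK}. Bhowmik and Schlage-Puchta treated $C_3\oplus C_3\oplus C_{3d}$ \cite{BSP}. Gao, Geroldinger, Wang and Zeng have shown that $\D(C_n^r)=r(n-1)+1$ once $n$ exceeds an unspecified bound depending on $r$ \cite{GGWZ}; this gives neither Theorem B nor the value for a given $n$. The only earlier proof of Theorem B that we know is that of \cite{PRT}. It enumerates the sequences of length $10$ over $C_3^3$ and of lengths $14$ and $18$ over $C_4^3$.

We replace these three enumerations by direct arguments. Over $C_3^3$ we append a term to make the total sum zero, and we are then free to delete any term. This leaves only the sequences of ten terms in which four elements are repeated. Over $C_4^3$ we pair off all but six of the terms modulo two. The sums of the pairs form one of three configurations in the Fano plane, and for each we write down an identity.

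Several ingredients are borrowed. From \cite{PRT} we take the removal of short zero sets, the use of complements in a zero set, the Fano identity for $m=2$ and the extremal sequence of Section~\ref{sec:sharp}. The group algebra argument is Olson's \cite{OlsonI}. Lemma~\ref{lem:operations}(3) adds multiplicities to the classical method of covering the character group by cosets; see \cite{GG,Smertnig}. Pairing terms modulo two is the inductive method of \cite{OlsonII,vEB}, and the study of labelled sequences over $C_3^3$ goes back to \cite{BSP}. The facts in Lemma~\ref{lem:support} are known \cite{vEBK,Harborth,BSP,Fan,PRT}. We reprove them with the usual character sums for caps, as in \cite{Meshulam}.

\paragraph{Organisation.}
Section~\ref{sec:identities} translates identities into polynomials. In this form the transfer principle and sharpness take a few lines each, in Sections~\ref{sec:transfer} and~\ref{sec:sharp}. Section~\ref{sec:bases} proves Theorem B, Section~\ref{sec:davenport} deduces Corollary C, and Section~\ref{sec:dependencies} lists what the proof uses.

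\section{Identities as polynomials}\label{sec:identities}

Attach a variable $x_j$ to each position of $U$, and write
\[
x^E=\prod_{j\in E}x_j,\qquad\m=(x_1-1,\dots,x_N-1).
\]
A polynomial lies in $\m^k$ when its expansion in the $x_j-1$ has no term of degree less than $k$. For an integer polynomial, this condition may therefore be tested over $\mathbb C$.

A multilinear polynomial has \emph{type} $g\in G$ if each of its monomials $x^E$ satisfies $\sigma(E)=g$. A \emph{certificate of order $k$} is a multilinear polynomial of type $0$ that has constant term $1$ and lies in $\m^k$.

\begin{lemma}\label{lem:dictionary}
A family $(c_E)$ is an $\It_t$-identity if and only if $1-\sum_Ec_Ex^E$ is a certificate of order $t+1$. Over a field, an $\It_t$-identity exists if and only if there is no separator of degree at most $t$.
\end{lemma}

\begin{proof}
The expansion $x^E=\sum_{J\subseteq E}\prod_{j\in J}(x_j-1)$ gives the first assertion. For the second, consider the space of polynomials of degree at most $t$. Testing on monomials shows that \eqref{eq:moments} expresses evaluation at the origin as a linear combination of the evaluations at the zero sets. A linear functional is a combination of others exactly when it vanishes on their common kernel.
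\end{proof}

Let $\rho(U)$ be the largest order of a certificate for $U$ with integer coefficients, so that $0\le\rho(U)\le N$. Then $U$ has an integral $\It_t$-identity exactly when $\rho(U)\ge t+1$. Adding terms to $U$ cannot decrease $\rho$.

For a multilinear polynomial $\Pi$, let $\Pi_g$ be its part of type $g$. For a complex character $\chi$ of $G$, put
\[
\Pi^\chi=\Pi\bigl(\chi(u_1)x_1,\dots,\chi(u_N)x_N\bigr).
\]
Since $\Pi^\chi=\sum_g\chi(g)\Pi_g$, orthogonality of characters gives
\begin{equation}\label{eq:fourier}
|G|\,\Pi_g=\sum_\chi\overline{\chi(g)}\,\Pi^\chi.
\end{equation}

\begin{lemma}[Three constructions]\label{lem:operations}
Let $U$ be a sequence over $G$.
\begin{enumerate}
\item If $U'$ is obtained by deleting a zero set, then $\rho(U)\ge\rho(U')+1$.
\item If $U$ has sum zero and $U'$ is obtained by deleting one term, then $\rho(U)=\rho(U')+1$.
\item If $\Pi$ is a multilinear integer polynomial with constant term $1$, and $\Pi^\chi\in\m^k$ for every $\chi$, then $\rho(U)\ge k$.
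\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply a certificate for $U'$ by $1-x^B$, where $B$ is the deleted set.

For (2), say that $u_N$ is deleted. Let $F=\sum_{|J|\ge k}f_J\prod_{j\in J}(x_j-1)$ be a certificate of order $k$ for $U'$. Replacing each monomial $x^E$ by $x^{[N]\setminus E}$ turns $F$ into
\[
F^*=x^{[N]}F(x_1^{-1},\dots,x_N^{-1})=\sum_{|J|\ge k}(-1)^{|J|}f_J\,x^{[N]\setminus J}\prod_{j\in J}(x_j-1).
\]
This polynomial has type $0$, is divisible by $x_N$, and is congruent to $(-1)^kF$ modulo $\m^{k+1}$. Hence $F-(-1)^kF^*$ is a certificate of order $k+1$ for $U$. Conversely, if $F$ is a certificate of order $k+1$ for $U$, then $F|_{x_N=0}=F-x_N\,\partial F/\partial x_N$ is one of order $k$ for $U'$.

For (3), the integer polynomial $\Pi_0$ has constant term $1$, and it lies in $\m^k$ by \eqref{eq:fourier}.
\end{proof}

\section{The transfer principle}\label{sec:transfer}

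Write $X^h$, for $h\in H$, for the standard basis of the group algebra $\F_p[H]$, and let $I$ be the ideal generated by all the $X^h-1$.

\begin{lemma}[Olson \cite{OlsonI}]\label{lem:olson}
Let $H=\bigoplus_iC_{p^{a_i}}$ and $M=\sum_i(p^{a_i}-1)$. Then $I^{M+1}=0$ and $\D(H)=M+1$.
\end{lemma}

\begin{proof}
If $(e_i)$ is the given basis of $H$, the elements $X^{e_i}-1$ generate $I$ and satisfy $(X^{e_i}-1)^{p^{a_i}}=0$. So $I^{M+1}=0$. For any $v_1,\dots,v_{M+1}\in H$ we then have $\prod_j(1-X^{v_j})=0$, and the coefficient of $X^0$ shows that some nonempty subsequence has sum zero. The reverse inequality is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $L(M)$ terms $(u_j,v_j)$ of $Q\oplus H$, where $M=\D(H)-1$. The sequence $(u_j)$ has a certificate of order $M+1$ over $\F_p$. The substitution $x_j\mapsto X^{v_j}$ sends $\m^{M+1}$ into $I^{M+1}=0$, so
\[
1=\sum_Ec_E\,X^{\sum_{j\in E}v_j},
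\]
where $E$ runs over the zero sets of $(u_j)$. One of these sets must therefore satisfy $\sum_{j\in E}v_j=0$ as well. The last assertion follows by reduction modulo $p$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
If $m\ge2$ and $m\ne0$ in the field $K$, then $\kappa_t(C_m^3;K)\ge m(t+3)-2$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Take $m-1$ copies of each of $e_1,e_2$ and $m(t+1)-1$ copies of $e_3$. This sequence has $m(t+3)-3$ terms, and the sizes of its zero sets belong to $\{m,2m,\dots,tm\}$. A certificate $F$ over $K$ thus satisfies $F(x,\dots,x)=f(x^m)$, where $\deg f\le t$ and $f(0)=1$. Since $1$ is a simple root of $x^m-1$, the polynomials $f(x^m)$ and $f(x)$ vanish to the same order at $1$, and this order is at most $t$. Hence $F\notin\m^{t+1}$. By Lemma~\ref{lem:dictionary}, this sequence and all its subsequences have separators of degree at most $t$.
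\end{proof}

\section{The three quotients}\label{sec:bases}

By Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:sharp}, Theorem B reduces to the claim that
\begin{equation}\label{eq:goal}
\rho(U)\ge t+1\quad\text{for every sequence $U$ of $m(t+3)-2$ terms over $C_m^3$.}
\end{equation}
We argue by induction on $t$. For $t=0$, Lemma~\ref{lem:olson} provides a zero set $B$, and $1-x^B$ is a certificate of order one.

From now on let $t\ge1$. Call a zero set \emph{short} if it has at most $m$ elements. If $U$ has a short zero set, then \eqref{eq:goal} follows from Lemma~\ref{lem:operations}(1) and the induction hypothesis. So only \emph{short-zero-free} sequences need attention.

\subsection{The case \texorpdfstring{$C_2^3$}{m=2}}\label{sec:two}

The $2t+4$ terms of a short-zero-free sequence are distinct and nonzero. Hence $t=1$, and exactly one nonzero vector is missing. The kernel of any character contains at least three nonzero vectors, and so at least two terms. Lemma~\ref{lem:operations}(3), applied to $\Pi=\prod_{j=1}^6(1-x_j)$, gives $\rho(U)\ge2$.

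\subsection{The case \texorpdfstring{$C_3^3$}{m=3}}

The \emph{support} of a sequence is the set of elements that occur in it. For a set $A$ of group elements, we write $\sigma(A)$ for its sum.

\begin{lemma}\label{lem:support}
Let $A$ be the support of a short-zero-free sequence over $C_3^3$. Then $|A|\le8$. If $|A|=8$ then $\sigma(A)=0$, and if $|A|=7$ then $\sigma(A)\ne0$.
\end{lemma}

\begin{proof}
No three distinct points of $S=A\cup\{0\}$ have sum zero, so $S$ contains no affine line. An affine plane holds at most four points of $S$. Indeed, given five such points, each of the four lines of the plane through one of them would contain exactly one other. Every line of the plane would then contain none or two of the five, which is impossible for three parallel lines.

Put $n=|A|+1$ and $\zeta=e^{2\pi i/3}$. For each of the $26$ nontrivial characters write
\[
\widehat S(\chi)=\sum_{s\in S}\chi(s)=n_0+n_1\zeta+n_2\zeta^2,\qquad n_0+n_1+n_2=n,\quad 0\le n_i\le4,
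\]
where $n_i$ counts the points with $\chi(s)=\zeta^i$. The equation $s+s'+s''=0$ has only the $n$ constant solutions in $S$, so orthogonality gives
\begin{equation}\label{eq:cap}
\sum_{\chi\ne1}|\widehat S(\chi)|^2=27n-n^2,\qquad\sum_{\chi\ne1}\widehat S(\chi)^3=27n-n^3.
\end{equation}
Note also that $\chi(\sigma(A))=1$ exactly when $n_1\equiv n_2\pmod3$.

If $|A|\ge9$, pass to a subset so that $n=10$. The $n_i$ are then $4,3,3$ or $4,4,2$ in some order, so $|\widehat S(\chi)|\le2$. This contradicts \eqref{eq:cap}, since $26\cdot4<170$.

If $n=9$, the $n_i$ are $3,3,3$ or $4,3,2$ or $4,4,1$, and $|\widehat S(\chi)|$ is $0$, $\sqrt3$ or $3$ respectively. By \eqref{eq:cap},
\[
486\le\sum_{\chi\ne1}|\widehat S(\chi)|^3\le3\sum_{\chi\ne1}|\widehat S(\chi)|^2=486.
\]
So the pattern $4,3,2$ never occurs. Thus $n_1\equiv n_2\pmod 3$ for every $\chi$, and $\sigma(A)=0$.

Finally, suppose that $n=8$ and $\sigma(A)=0$. Since $n_0\ge1$ and $n_1\equiv n_2\pmod 3$, the triple $(n_0,n_1,n_2)$ is $(2,3,3)$, $(4,2,2)$, $(3,4,1)$ or $(3,1,4)$. The real part of $\widehat S(\chi)^3$ is accordingly $-1$, $8$, $-10$ or $-10$. The second sum in \eqref{eq:cap} is then at least $-260$, whereas $27\cdot8-8^3=-296$.
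\end{proof}

\begin{lemma}\label{lem:doubles}
Let $U$ be a short-zero-free sequence of ten terms over $C_3^3$ in which four elements occur twice. Then $\rho(U)\ge2$.
\end{lemma}

\begin{proof}
\emph{Case 1: any three of the four elements are linearly independent.} Number the terms so that $u_{2i-1}=u_{2i}$ for $1\le i\le4$, and put
\[
\Pi=(1-x_9)(1-x_{10})\prod_{i=1}^4(1+x_{2i-1}+x_{2i-1}x_{2i}).
\]
The first two factors show that $\Pi\in\m^2$. A nontrivial character $\chi$ is nontrivial on at least two of the four elements. Each of these gives a factor of $\Pi^\chi$ whose value at $(1,\dots,1)$ is $1+\zeta+\zeta^2=0$. So Lemma~\ref{lem:operations}(3) applies with $k=2$.

\emph{Case 2: three of them are dependent.} As there is no short zero set, no two of the three are proportional and their sum is nonzero. We may therefore name them $a,b,c$ with $c=a+b$.

Consider the abelian group with generators $\omega,w_1,\dots,w_{10}$ and one relation $w(E)=\omega$ for each zero set $E$, where $w(E)=\sum_{j\in E}w_j$. It is enough to prove that $\omega=0$ in this group. For then $\omega=\sum_Ec_E(\omega-w(E))$ in the free abelian group, with $c_E\in\Z$, and comparing coefficients gives \eqref{eq:moments} for $t=1$. Two disjoint zero sets would give $2\omega=\omega$, so assume that there are none.

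Let $u\in\{a,b,c\}$ occupy the positions $i$ and $j$. The equations
\[
a=b+b+c,\qquad b=a+a+c,\qquad c=a+b
\]
provide a set $B$ of at most three other positions with $\sigma(B)=u$. At least five positions lie outside the zero set $B\cup\{i,j\}$. Since $\D(C_3^2)=5$, some nonempty set $B'$ of them has its sum in $\langle u\rangle$. This sum is nonzero, so it equals $-ku$ with $k\in\{1,2\}$.

Adjoining to $B'$ any $k$ of the three sets $\{i\},\{j\},B$ produces a zero set. Hence $w_i=w_j=w(B)$. Call this common value $w_u$; the zero set $B\cup\{i,j\}$ gives $3w_u=\omega$. For $u=c$ we have also shown that $w_c=w_a+w_b$. Multiplying by three yields $\omega=2\omega$, as required.
\end{proof}

\begin{proof}[Proof of Theorem B for $m=3$]
Append one term to $U$ to obtain a sequence $W$ of length $3t+8$ and sum zero. By Lemma~\ref{lem:operations}(2), every sequence obtained by deleting one term of $W$ has the same value of $\rho$ as $U$. We may therefore choose which term to delete. If $W$ has a short zero set, we delete a term outside it and the induction applies.

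Assume that $W$ is short-zero-free. Its support $A$ is the union of the sets $A_1$ and $A_2$ of elements that occur once and twice. By Lemma~\ref{lem:support} we have $3t+8\le2|A|\le16$, so $t\le2$.

If $|A|=8$, then $\sigma(A_1)+\sigma(A_2)=0=\sigma(A_1)+2\sigma(A_2)$, so both sums vanish. Here $|A_2|=3t$ and $|A_1|=8-3t$. This gives a short zero set, namely $A_2$ for $t=1$ and $A_1$ for $t=2$. Hence $|A|\le7$.

If $t=2$, then $A=A_2$ has seven elements and sum zero, contrary to Lemma~\ref{lem:support}. So $t=1$ and $|A_2|=11-|A|\ge4$. Delete a term so as to keep four repeated elements, and apply Lemma~\ref{lem:doubles}.
\end{proof}

\subsection{The case \texorpdfstring{$C_4^3$}{m=4}}\label{sec:four}

Put $Q=C_4^3$ and $V=2Q$, so that $V\simeq Q/V\simeq C_2^3$. We first record a property of short sequences over $V$, for which we use variables $y_i$.

\begin{lemma}\label{lem:pairs}
Let $t\in\{1,2\}$, and let $b_1,\dots,b_{2t+2}$ be distinct nonzero elements of $V$ with sum $z\ne0$. Let $\chi_1,\chi_2,\chi_3$ be the nontrivial characters of $V$ that are trivial on $z$. There is a multilinear polynomial $\Pi\in\Z[y_1,\dots,y_{2t+2}]$ with constant term $1$ such that $\Pi^{\chi_l}\in\m^t$ for $l=1,2,3$, while $\Pi^\chi\in\m^{t+1}$ for the other five characters.
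\end{lemma}

\begin{proof}
If $t=2$, the $b_i$ are the six nonzero elements other than $z$. Take $\Pi=\prod_{i=1}^6(1-y_i)$. The kernel of $\chi_l$ contains two of the $b_i$, and the kernel of any other character contains at least three.

If $t=1$, the four vectors are dependent and their sum is nonzero. So we may assume that $b_1+b_2+b_3=0$ and $b_4=z$. Take
\[
\Pi=(1-y_1)(1-y_2)(1-y_3)(1+y_4).
\]
Every character is trivial on at least one of $b_1,b_2,b_3$, so $\Pi^\chi\in\m$. The trivial character gives three factors in $\m$, and a character with $\chi(z)=-1$ gives the additional factor $1-y_4$.
\end{proof}

\begin{proof}[Proof of Theorem B for $m=4$]
Let $U$ be short-zero-free of length $4t+10$. Among any eight terms, either one lies in $V$ or two are congruent modulo $V$. We can therefore choose in turn disjoint sets $B_1,\dots,B_{2t+2}$, each of one or two positions, whose sums $b_i$ lie in $V$. At least six positions remain; let $T$ consist of six of them.

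If $b_i=0$, or if $b_i=b_j$ with $i\ne j$, then $B_i$ or $B_i\cup B_j$ is a short zero set. So the $b_i$ are distinct and nonzero, and $t\le2$. Put $z=\sum_ib_i$ and $y_i=x^{B_i}$. This substitution preserves multilinearity and types, and $y_i-1\in\m$.

\emph{Case 1: $z=0$.} Six distinct nonzero elements of $V$ add up to the seventh, so $t=1$. The four $b_i$ span $V$. For each $s\in V$ choose $J\subseteq[4]$ with $\sum_{i\in J}b_i=s$, taking $J=\varnothing$ for $s=0$, and put
\[
P_s=y^J+y^{[4]\setminus J}.
\]
Since $z=0$, this polynomial has type $s$. Moreover,
\[
P_0-P_s=(1-y^J)(1-y^{[4]\setminus J})\in\m^2.
\]
By Section~\ref{sec:two}, the six terms in $T$, read in $Q/V$, have a certificate $\Phi=\sum_{E\subseteq T}\varphi_Ex^E$ of order two. Here $\varphi_\varnothing=1$, and only sets with $\sigma(E)\in V$ occur. The polynomial
\[
F=\sum_E\varphi_E\,x^EP_{\sigma(E)}
\]
is multilinear with constant term $1$, and it has type $0$ because $2V=0$. As $F\equiv\Phi P_0\equiv0\pmod{\m^2}$, it is a certificate of order two for $U$.

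\emph{Case 2: $z\ne0$.} Take $\Pi$ and $\chi_1,\chi_2,\chi_3$ from Lemma~\ref{lem:pairs}, and apply \eqref{eq:fourier} over $V$. Since $\Pi^{\chi_l}\in\m^t$ and $x^E-1\in\m$, we obtain
\begin{equation}\label{eq:leading}
8\,x^E\Pi_s\equiv\sum_{l=1}^3\chi_l(s)\,\Pi^{\chi_l}\pmod{\m^{t+1}}\qquad(s\in V,\ E\subseteq T).
\end{equation}
For $k=1,2,3$, the quotient of $Q$ by the subgroup $\ker\chi_k\subset V$ is $C_2\oplus C_2\oplus C_4$. Its Davenport constant is $6$ by Lemma~\ref{lem:olson}. So there is a nonempty $E_k\subseteq T$ whose sum $s_k$ lies in $\ker\chi_k$. For any integers $\varepsilon_k$, the polynomial
\[
F=\Pi_0+\sum_{k=1}^3\varepsilon_k\,x^{E_k}\Pi_{s_k}
\]
is multilinear of type $0$ with constant term $1$. By \eqref{eq:leading}, it lies in $\m^{t+1}$ provided that
\[
1+\sum_{k=1}^3\varepsilon_k\chi_l(s_k)=0\qquad(l=1,2,3).
\]
If some $s_k$ lies in $\{0,z\}$, take that $\varepsilon_k$ to be $-1$ and the others to be $0$. Otherwise $\chi_l(s_k)=-1$ for all $l\ne k$, because any two of the three kernels meet in $\{0,z\}$. Then $\varepsilon_1=\varepsilon_2=\varepsilon_3=1$ works. In both cases $\rho(U)\ge t+1$.
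\end{proof}

\section{Davenport constants}\label{sec:davenport}

\begin{proof}[Proof of Corollary C]
Since $p\nmid m$, the group in question is $C_m^3\oplus H$ with $H=C_{p^a}\oplus C_{p^b}\oplus C_{p^c}$. Lemma~\ref{lem:olson} gives $\D(H)=p^a+p^b+p^c-2$. Theorems A and B now yield
\[
\D(C_m^3\oplus H)\le m(\D(H)+2)-2=m(p^a+p^b+p^c)-2,
\]
and \eqref{eq:lower} supplies the matching lower bound.
\end{proof}

\section{Dependencies}\label{sec:dependencies}

The proof uses linear algebra, orthogonality of characters and Olson's theorem, which is proved in Lemma~\ref{lem:olson}. No result of \cite{PRT} is assumed, and no step relies on a computer. The table shows what replaces each enumeration of \cite{PRT}.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Base case & Enumerated in \cite{PRT} & Argument here\\
\midrule
$C_3^3$, ten terms & $15\,412$ normalised sequences & Lemmas \ref{lem:operations}(2), \ref{lem:support} and \ref{lem:doubles}\\
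$C_4^3$, fourteen terms & $106\,655$ orbits & Section~\ref{sec:four}, Cases 1 and 2\\
$C_4^3$, eighteen terms & $4\,941$ orbits & Section~\ref{sec:four}, Case 2\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
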